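\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\occ}{\mathbf a}
\newcommand{\kk}{\mathbf k}
\newcommand{\id}{\mathrm{id}}

\title[Overlap thresholds in bipartite graph covers]
{Extremality and Rigidity\\ in Bipartite Graph Covers\\ via Overlap Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix a bipartite graph \(G\), and count the independent sets of an
\(M\)-fold cover that meet each fibre in a prescribed number of vertices.
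Watanabe recently showed that the trivial cover gives the largest count
when \(G\) has treewidth at most two or is chordal bipartite, and
determined the cases of equality. The same work gives a sharp bound for
the deficit on treewidth two and extends the results to graphs glued
along vertices and edges.

We give short elementary proofs of these three theorems. Every constraint
is kept in the form ``these sets have at least \(k\) labels in common''.
Summing out a vertex leads to a nonnegative combination of such
constraints, and the weaker of two parallel constraints can be deleted.
No cones of kernels and no harmonic analysis are needed. On treewidth
two, one induction gives the inequality, its equality case, and the sharp
constant together.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The question}
Let \(G\) be a finite simple bipartite graph with sides \(X\) and \(Y\),
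and let \(M\ge1\). Attach to each oriented edge \(uv\) a permutation
\(\alpha_{uv}\) of the label set \([M]\), its \emph{transport}, subject to
\(\alpha_{vu}=\alpha_{uv}^{-1}\). The resulting \emph{\(M\)-cover}
\(\widetilde G\) is the graph on \(V(G)\times[M]\) in which \((u,i)\) is
adjacent to \((v,\alpha_{uv}(i))\). Identity transports give the
\emph{trivial} cover.

A \emph{profile} \(\occ\) assigns a nonnegative integer \(a_v\), the
\emph{occupation}, to each vertex. Let \(Z\) be the number of independent
sets of \(\widetilde G\) with exactly \(a_v\) vertices over every \(v\).
Let \(P\) be this number for the trivial cover, and call \(D=P-Z\) the
\emph{deficit}. A subscript will name the base graph when necessary.
The numbers \(Z\) are the coefficients of the independent-set polynomial
of \(\widetilde G\) with one variable per fibre.

Watanabe conjectured in 2011 that \(D\ge0\) always holds \cite{W11}, and
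recently proved this for two classes of graphs and their gluings
\cite{W26}. The purpose of this paper is to simplify that proof.
The general conjecture remains open.

\subsection{Main results}
Theorems~\ref{thm:A}--\ref{thm:C} below are the three main theorems of
\cite{W26}, whose terminology we adopt. A profile is \emph{feasible} if
\(a_v\le M\) at each vertex and \(a_u+a_v\le M\) on each edge. Its
\emph{active graph} is induced by the vertices with \(a_v>0\). The
\emph{holonomy} of a cycle is the product of the transports around it.
A cover is \emph{flat} if every holonomy is the identity, or equivalently
if relabeling the fibres makes it trivial. A \emph{chordal bipartite}
graph is a bipartite graph whose induced cycles all have length four.

\begin{mainthm}[Extremality and rigidity]\label{thm:A}
Suppose that \(\occ\) is feasible and that its active graph has treewidth
at most two or is chordal bipartite. Then \(Z\le P\), with equality if and
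only if the cover is flat over the active graph. Consequently, if \(G\)
itself lies in one of these classes, then \(Z\le P\) for every profile.
\end{mainthm}

For \(M\ge2\), the \emph{reserve} \(R\) is the number of independent sets
of the trivial \((M-2)\)-cover with occupations \(a_v-1\). When \(G\) is
connected, relabel so that a spanning tree carries identity transports.
The transports then generate a group \(\Gamma\le S_M\), the
\emph{holonomy image}. Write \(m_k(\gamma)\) for the number of \(k\)-sets
\(A\subseteq[M]\) with \(\gamma A\ne A\), and for \(\Gamma\ne\{1\}\) set
\[
 \kappa(\Gamma)=\min\Bigl\{m_k(\gamma)\Big/\tbinom{M-2}{k-1}:\
 1\ne\gamma\in\Gamma,\ 1\le k\le M/2\Bigr\}.
\]

\begin{mainthm}[Sharp deficit]\label{thm:B}
Let \(G\) be connected of treewidth at most two. For every nonflat cover
with holonomy image \(\Gamma\) and every positive feasible profile,
\[
 D\ge\kappa(\Gamma)R>0 .
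\]
Moreover \(\kappa(\Gamma)\ge2\), and \(\kappa(\Gamma)\ge3\) when
\(|\Gamma|\) is odd. The resulting bounds \(D\ge2R\) and \(D\ge3R\) are
both attained.
\end{mainthm}

An \emph{atom} is a bipartite graph from either class of
Theorem~\ref{thm:A}. A \emph{seam} is a complete subgraph on zero, one, or
two vertices. A \emph{finite seam composition} is an atom, or a union
\(H_1\cup H_2\) of two finite seam compositions that intersect in a seam.
The graphs occurring in a fixed construction are its \emph{pieces}; they
inherit the cover and the profile. A \emph{pin} on a seam is an independent
set of the cover over that seam with the prescribed occupations.

\begin{mainthm}[Composition]\label{thm:C}
Let \(H\) be a finite seam composition with an \(M\)-cover and a profile.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item A pin on any seam \(S\) of \(H\) extends to at most \(P_H/P_S\) of
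the sets counted by \(Z_H\), and in the trivial cover to exactly that many.
In particular \(Z_H\le P_H\).
\item For a feasible profile, \(D_H/P_H\ge D_W/P_W\) for every piece
\(W\), and \(D_H=0\) if and only if the cover is flat over the active graph.
\item Let \(M\ge2\), let the profile be positive and feasible, and let
\(\lambda>0\). If \(D_W\ge\lambda R_W\) for some piece \(W\), then
\(D_H\ge\lambda R_H\). Thus a connected nonflat atom of treewidth at most
two with holonomy image \(\Gamma\) gives \(D_H\ge\kappa(\Gamma)R_H\).
Here \(R_H>0\) if all occupations are below \(M\).
\end{enumerate}
\end{mainthm}

\subsection{Consequences for DP-coloring}
When all occupations equal one, \(Z\) counts the DP-colorings of a full
cover and \(P\) counts the proper \(M\)-colorings. Theorem~\ref{thm:C}
then identifies the largest number of DP-colorings of a finite seam
composition and the covers that attain it; see \cite[Section~1.3]{W26}.
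This maximum was known earlier for complete bipartite graphs \cite{KMS}
and bipartite generalized theta graphs \cite{Theta}.

\subsection{Relation to earlier work}
\paragraph{The original proof.}
We quote no result of \cite{W26}, but we owe it several ideas. These are
the inclusion coordinates, elimination at vertices of degree two and at
nest points, the removal and insertion of two labels, the outline of the
case analysis on treewidth two, and rigidity by contracting a saturated
star. The elementary bounds on \(\kappa\) and the argument of
Section~\ref{sec:composition} are Watanabe's, in condensed form.

\paragraph{Evaluations.}
Ruozzi's inequality \cite{Ruozzi} compares the values of the two
independent-set polynomials at positive arguments, for every bipartite
base. It is not a statement about single coefficients, and we do not use it.

\paragraph{Classical tools.}
Lemma~\ref{lem:shift} is a standard shifting argument \cite{Frankl}, and is
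the indicator case of the compression lemma in \cite{W26}. The monotonicity
behind Lemma~\ref{lem:expand} is an instance of the composition theorem for
functions decreasing in transposition \cite{HPS}. Writing a monotone
function as a sum of thresholds is the layer-cake principle. Nest points
are due to Brouwer and Kolen \cite{BK}.

\subsection{Methods and organization}
The simplification comes from following one threshold per constraint,
instead of a function in a cone. The sharp constant then comes from the
top threshold alone. The table lists the replacements.
\begin{center}
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.18\textwidth}
>{\raggedright\arraybackslash}p{.39\textwidth}
>{\raggedright\arraybackslash}p{.33\textwidth}@{}}
\toprule
Step & In \cite{W26} & Here\\
\midrule
Series & Closure of Newton cones, by induction on \(M\)
 & One shift of two labels\\
Parallel & Kernel lists and a diagonal-exact split
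 & Delete the weaker edge\\
Sharp constant & Harmonic analysis on slices
 & The count \eqref{eq:digon}\\
Nest points & Product cones and root-last orders
 & Update the thresholds\\
Saturation & A separate remainder expansion
 & Read off from \eqref{eq:layer}\\
\bottomrule
\end{tabular}
\end{center}

Sections~\ref{sec:prelim} and~\ref{sec:shift} set up the count and prove
the two lemmas on thresholds. Section~\ref{sec:width} treats treewidth two,
Section~\ref{sec:chordal} chordal bipartite graphs, and
Section~\ref{sec:composition} compositions.
Section~\ref{sec:questions} shows where the method stops. Only textbook
facts about treewidth are assumed; Appendix~\ref{app:nest} proves that
nest points exist.

\section{Solutions, gauges, and insertion}\label{sec:prelim}

Encode a set of vertices of \(\widetilde G\) by the set \(A_u\) of selected
labels over each \(u\in X\) and the set \(A_v\) of \emph{unselected} labels
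over each \(v\in Y\). The sizes of these sets are the \emph{ranks}
\(p_u=a_u\) and \(p_v=M-a_v\). Thus \(Z\) counts the families of subsets
of \([M]\) with these sizes that satisfy
\begin{equation}\label{eq:inclusion}
 \alpha_{uv}A_u\subseteq A_v
 \qquad(u\in X,\ v\in Y,\ uv\in E(G)).
\end{equation}
We call these families \emph{solutions}. Feasibility says that all ranks
lie between \(0\) and \(M\) and that \(p_u\le p_v\) in
\eqref{eq:inclusion}. Without it, no cover has a solution. With it, the
initial segments in any ordering of the labels form a solution of the
trivial cover, so \(P>0\).

Likewise \(R\) counts the \emph{reduced solutions}: families
\(A'_v\subseteq[M-2]\) with \(|A'_v|=p_v-1\) and \(A'_u\subseteq A'_v\) on
the edges. A feasible profile therefore has \(R>0\) exactly when all ranks
are \emph{interior}, meaning \(1\le p_v\le M-1\). Adding the label \(M\)
to every set maps reduced solutions injectively to solutions of the trivial
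cover. We refer to this map as \emph{insertion}.

A relabeling of the fibres, or \emph{gauge}, preserves \(Z\) and conjugates
holonomies. Some gauge puts the identity on every edge of a spanning
forest, and for a flat cover it then does so on all edges. Hence flat
covers have \(Z=P\). Flatness can be tested on induced cycles, because a
chord of a cycle with nonidentity holonomy creates a shorter such cycle.

Deleting a vertex of occupation zero changes neither \(Z\) nor \(P\). Both
counts multiply over components, and an isolated vertex contributes the
same positive factor to each. It therefore suffices to prove
Theorem~\ref{thm:A} for a connected graph with an edge and a positive
feasible profile. In that situation \emph{all ranks are interior}.

\section{Thresholds and shifting}\label{sec:shift}

Fix a size \(q\) and integers \(k_1,\dots,k_s\). For
\(B_1,\dots,B_s\subseteq[M]\), put
\[
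 n(B_1,\dots,B_s)=\#\{T\subseteq[M]:\ |T|=q,\ |T\cap B_i|\ge k_i
 \text{ for all }i\}.
\]
Applying one permutation to all the \(B_i\) does not change this number.
We write \(T+x\) for \(T\cup\{x\}\), and \(\chi(\cdot)\) for the indicator
of a statement.

\begin{lemma}[Shifting]\label{lem:shift}
If \(|B_i|=b_i\), then \(n(B_1,\dots,B_s)\le n([b_1],\dots,[b_s])\).
Equality holds when the \(B_i\) form a chain.
\end{lemma}
\begin{proof}
Take labels \(x<y\), and replace \(y\) by \(x\) in each \(B_i\) that
contains \(y\) but not \(x\). This does not affect sets \(T\) containing
both labels or neither. The other sets come in pairs \(T'+x\), \(T'+y\).
For each \(i\), the shift gives \(T'+x\) the larger and \(T'+y\) the smaller
of their two old overlaps with \(B_i\). If both sets were counted, both
still are; if one was counted, \(T'+x\) now is. So \(n\) does not decrease.
Repeated shifts end at the sets \([b_i]\). A chain is carried to these
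sets by a single permutation.
\end{proof}

Now let \(s=2\), and let \(q,b_1,b_2\) be interior. For
\(B'_1,B'_2\subseteq[M-2]\), let \(n'(B'_1,B'_2)\) count the \((q-1)\)-sets
\(T'\subseteq[M-2]\) with \(|T'\cap B'_i|=k_i-1\) for \(i=1,2\).

\begin{lemma}[Threshold expansion]\label{lem:expand}
There are \(c_0,\dots,c_M\ge0\) such that, whenever \(|B_i|=b_i\) and
\(|B'_i|=b_i-1\),
\begin{align*}
 n(B_1,B_2)&=\sum_t c_t\,\chi(|B_1\cap B_2|\ge t),\\
 n'(B'_1,B'_2)&=\sum_t c_t\,\chi(|B'_1\cap B'_2|=t-1).
\end{align*}
\end{lemma}
\begin{proof}
By symmetry \(n(B_1,B_2)=h(|B_1\cap B_2|)\) for some function \(h\).
The overlap ranges from \(t_0=\max(0,b_1+b_2-M)\) to \(t_1=\min(b_1,b_2)\),
while \(|B'_1\cap B'_2|\) takes exactly the values \(t_0,\dots,t_1-1\).
Suppose \(|B'_1\cap B'_2|=t-1\), put \(x=M-1\) and \(y=M\), and shift
\((B'_1+x,B'_2+y)\) to \((B'_1+x,B'_2+x)\). With \(r_i=|T'\cap B'_i|\), the
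contribution of the pair \(T'+x\), \(T'+y\) increases by
\[
 \prod_{i=1}^2\bigl(\chi(r_i+1\ge k_i)-\chi(r_i\ge k_i)\bigr)
 =\chi(r_1=k_1-1,\ r_2=k_2-1).
\]
Hence \(h(t)-h(t-1)=n'(B'_1,B'_2)\ge0\). Take this as \(c_t\) for
\(t_0<t\le t_1\), put \(c_{t_0}=h(t_0)\), and let the other \(c_t\) vanish.
\end{proof}

\section{Treewidth two and the sharp deficit}\label{sec:width}

We use two standard facts \cite[Chapter~12]{Diestel}: taking minors does
not increase treewidth, and a nonempty simple graph of treewidth at most
two has a vertex of degree at most two.

A \emph{network} is a connected loopless multigraph \(H\), not necessarily
bipartite, with an interior rank \(p_v\) at each vertex. Each edge \(e\),
directed from \(u\) to \(v\), carries a transport \(\alpha_e\) and an
integer \emph{threshold} \(k_e\); reversing the edge inverts \(\alpha_e\).
Let \(Z_H\) count the families \(A_v\subseteq[M]\) with \(|A_v|=p_v\) and
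\[
 |\alpha_eA_u\cap A_v|\ge k_e\qquad\text{on every edge}.
\]
Let \(P_H\) be this count with identity transports, and let
\(D_H=P_H-Z_H\). Let \(R_H\) count the families \(A'_v\subseteq[M-2]\) with
\(|A'_v|=p_v-1\) and
\[
 |A'_u\cap A'_v|=k_e-1\qquad\text{on every edge}.
\]
Gauges, flatness, and insertion work as before, with two parallel edges
regarded as a cycle.

\begin{proposition}[Network deficit]\label{prop:network}
Let \(H\) be a nonflat network of treewidth at most two with transports in
a group \(\Gamma\). Suppose that \(\lambda\ge0\) satisfies
\(m_{p_v}(\gamma)\ge\lambda\binom{M-2}{p_v-1}\) for all vertices \(v\) and
all \(1\ne\gamma\in\Gamma\). Then \(D_H\ge\lambda R_H\).
\end{proposition}
\begin{proof}
Induct on the number of edges, using the first case below that applies.

\smallskip\noindent\emph{Case 1: a flat pendant part.}
Suppose that \(H\) is the union of subnetworks \(H_1\) and \(H_2\) meeting
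in a single vertex \(u\), where \(H_2\) is flat and has an edge. Then
\(H_1\) is nonflat. By flatness and symmetry, every \(A_u\) has the same
number \(c\) of extensions to \(H_2\), with the given transports or with
identities. Every \(A'_u\) has the same number \(c'\) of reduced
extensions, and insertion gives \(c\ge c'\). Therefore
\(D_H=cD_{H_1}\ge\lambda c'R_{H_1}=\lambda R_H\).

\smallskip\noindent\emph{Case 2: parallel edges.}
Let \(e\) and \(f\) both run from \(u\) to \(v\), with \(k_e\ge k_f\).
Deleting \(f\) preserves \(P\) and does not decrease \(Z\). Thus
\(D_H\ge D_{H-f}\), and \(D_{H-f}\ge0\) by flatness or by induction. If
\(k_e>k_f\), then \(R_H=0\) and we are done. If \(k_e=k_f\), we may delete
either edge, and \(R\) is preserved too. So induction applies unless
\(H-e\) and \(H-f\) are both flat.

Assume that they are. Then \(\gamma=\alpha_e^{-1}\alpha_f\ne1\), since
\(H\) is nonflat. No path from \(u\) to \(v\) avoids \(e\) and \(f\), for
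its transport would equal both \(\alpha_e\) and \(\alpha_f\). Hence
\(H-e-f\) has two flat components. As Case~1 does not apply, these are the
single vertices \(u\) and \(v\). Put \(p=p_u\), and use
Lemma~\ref{lem:expand} to count the choices of \(A_v\). It gives
\(R_H=\binom{M-2}{p-1}c_p\) and
\begin{equation}\label{eq:digon}
 D_H=\sum_{|A|=p}\bigl(n(A,A)-n(A,\gamma A)\bigr)
 \ge m_p(\gamma)\,c_p\ge\lambda R_H ,
\end{equation}
because each \(A\) with \(\gamma A\ne A\) loses at least the term \(t=p\).

\smallskip\noindent\emph{Case 3: edges in series.}
Now \(H\) is simple, and by Case~1 it has no leaf. So some vertex \(v\) has
exactly two neighbors \(u\) and \(w\). Given the other sets, there are
\(n(\alpha_{uv}A_u,\alpha_{wv}A_w)\) choices of \(A_v\). Let \(H_t\) be the
network in which the path \(uvw\) is replaced by an edge from \(u\) to
\(w\) with transport \(\alpha_{vw}\alpha_{uv}\in\Gamma\) and threshold
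\(t\). Lemma~\ref{lem:expand} gives
\[
 D_H=\sum_t c_tD_{H_t},\qquad R_H=\sum_t c_tR_{H_t}.
\]
Each \(H_t\) is a minor of \(H\) with fewer edges and the same holonomies,
so induction applies to every term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and of Theorem~\ref{thm:A} on
treewidth two]
Gauge a spanning tree to the identity, so that all transports lie in
\(\Gamma\). Give the edge from \(u\in X\) to \(v\in Y\) the threshold
\(p_u\). The network counts are then the numbers \(Z,P,R\) of
Section~\ref{sec:prelim}, and \(R>0\) because the ranks are interior. Both
\(m_k(\gamma)\) and \(\binom{M-2}{k-1}\) are unchanged by
\(k\mapsto M-k\). So Proposition~\ref{prop:network} applies with
\(\lambda=\kappa(\Gamma)\).

If \(\gamma(i)=j\ne i\), then \(\gamma\) moves every set containing exactly
one of \(i,j\). Thus \(m_k(\gamma)\ge2\binom{M-2}{k-1}\). If \(\gamma\ne1\)
has odd order, choose three labels on one of its cycles. Every set
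containing one or two of them is moved, so
\[
 m_k(\gamma)\ge3\tbinom{M-3}{k-1}+3\tbinom{M-3}{k-2}=3\tbinom{M-2}{k-1}.
\]
This proves the bounds on \(\kappa\). In particular \(D>0\) for nonflat
covers, while \(D=0\) for flat ones, as Theorem~\ref{thm:A} asserts.

For sharpness, take a four-cycle with all ranks one, with \(\gamma\) on one
edge and identities elsewhere. Then \(R=1\) and \(D=m_1(\gamma)\). This
equals \(2\) for a transposition and \(3\) for a three-cycle.
\end{proof}

\begin{remark}[The constant for a given profile]
The proof allows \(k\) in the definition of \(\kappa(\Gamma)\) to run over
the occupations \(a_v\) only. This implies the bound in \cite{W26} in which
\(k\) runs over all values up to \(\max_v\min(a_v,M-a_v)\).
\end{remark}

\section{Comparison and rigidity on chordal bipartite graphs}
\label{sec:chordal}

A vertex \(v\in Y\) is a \emph{nest point} if the neighborhoods \(N(u)\),
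\(u\in N(v)\), form a chain under inclusion. The following classical fact
\cite{BK} is proved in Appendix~\ref{app:nest}.

\begin{lemma}[Nest point]\label{lem:nest}
Every chordal bipartite graph with \(Y\ne\varnothing\) has a nest point.
\end{lemma}

\subsection{Threshold comparison}
Fix the ranks on \(Y\). For a family \((A_v)_{v\in Y}\) with these ranks
and for \(u\in X\), put
\[
 E_u=\bigcap_{v\in N(u)}\alpha_{vu}A_v ,
\]
an empty intersection being \([M]\). For \(\kk\in\mathbb Z^X\), let
\(F_\alpha(G,\kk)\) count the families with \(|E_u|\ge k_u\) for all
\(u\in X\).

\begin{proposition}[Comparison of thresholds]\label{prop:threshold}
If \(G\) is chordal bipartite, then
\(F_\alpha(G,\kk)\le F_\id(G,\kk)\) for every \(\kk\).
\end{proposition}
\begin{proof}
Induct on \(|Y|\); the two sides agree when \(Y=\varnothing\). Let \(v\) be
a nest point. Fix the sets at the other vertices of \(Y\), let \(E_u^-\) be
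the intersections computed in \(G-v\), and put \(d_u=|E_u^-|\). The
conditions on \(A_v\) are \(|A_v\cap\alpha_{uv}E_u^-|\ge k_u\) for
\(u\in N(v)\). By Lemma~\ref{lem:shift}, the number of choices of \(A_v\)
is at most the number of \(p_v\)-sets \(T\) with
\[
 |T\cap[d_u]|\ge k_u\qquad(u\in N(v)).
\]
In the trivial cover this bound is exact, since those \(E_u^-\) form a
chain. For fixed \(T\), the displayed condition is monotone in \(d_u\), so
it says \(d_u\ge k_u^T\) for some integer \(k_u^T\). Put \(k_u^T=k_u\) for
\(u\notin N(v)\). Summing over the fixed sets and using induction, we get
\[
 F_\alpha(G,\kk)\le\sum_TF_\alpha(G-v,\kk^T)
 \le\sum_TF_\id(G-v,\kk^T)=F_\id(G,\kk).\qedhere
\]
\end{proof}

Now let all ranks be interior. Once the sets on \(Y\) are chosen, each
\(A_u\) with \(u\in X\) is an arbitrary \(p_u\)-subset of \(E_u\). Since
\(\binom dp=\sum_{k=p}^M\binom{k-1}{p-1}\chi(d\ge k)\) for \(d\le M\),
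\begin{equation}\label{eq:layer}
 D=\sum_{\kk:\ p_u\le k_u\le M}\
 \bigl(F_\id(G,\kk)-F_\alpha(G,\kk)\bigr)
 \prod_{u\in X}\binom{k_u-1}{p_u-1}.
\end{equation}
Every term is nonnegative, which proves \(Z\le P\). The binomial weights
are positive, so \(D=0\) exactly when all the differences in
\eqref{eq:layer} vanish. Increasing ranks on \(X\) only shrinks the range
of \(\kk\). Hence \emph{the equality \(D=0\) persists when ranks on \(X\)
are increased}.

\subsection{Contracting a star}
\begin{proof}[Completion of the proof of Theorem~\ref{thm:A}]
Let \(G\) be connected and chordal bipartite, with feasible interior ranks
and \(D=0\). We show by induction on \(|V(G)|\) that the cover is flat.
This is clear for one vertex.

Choose \(w\in Y\) of least rank, and increase the rank of each
\(u\in N(w)\) to \(p_w\). The ranks remain feasible and interior, and still
\(D=0\). Gauge the edges at \(w\) to the identity. Every solution now has
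\(A_u=A_w\) for all \(u\in N(w)\). We may therefore contract the star
\(N[w]=N(w)\cup\{w\}\) to one vertex \(z\in X\) of rank \(p_w\), keeping
all other edges and transports, without changing \(Z\) or \(P\). Discard
all but one edge of each parallel class, and call the result \(G'\). Then
\(Z\le Z_{G'}\) and \(P=P_{G'}\).

The graph \(G'\) is chordal bipartite. Indeed, an induced cycle avoiding
\(z\) is induced in \(G\). In an induced cycle through \(x,z,y\), replace
\(xzy\) by a shortest \(x\)--\(y\) path with interior in \(N[w]\). The
remaining vertices of the cycle have no neighbor in \(N[w]\), so this gives
an induced cycle of \(G\) that is at least as long.

Thus \(P=Z\le Z_{G'}\le P_{G'}=P\), and by induction the cover of \(G'\) is
flat. Gauge it to the identity, using the relabeling at \(z\) on every
fibre over \(N[w]\); the star keeps its identity transports. Suppose that a
discarded edge from \(z\) to \(v\) now has a transport \(\gamma\) with
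\(\gamma(i)\ne i\). Order the labels with \(i\) first and \(\gamma(i)\)
last. The initial segments form a solution on \(G'\), with \(i\in A_z\) and
\(\gamma(i)\notin A_v\) because the ranks are interior. This solution
violates the discarded edge, contradicting \(Z=Z_{G'}\). So every transport
is the identity.
\end{proof}

\section{Pinned counts and composition}\label{sec:composition}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume feasibility, since otherwise no cover has a solution. A cover
of a seam \(S\) is flat, so it has \(P_S\) pins. In the trivial cover,
\(S_M\) permutes them transitively, and so each has \(P_H/P_S\) extensions.
Let \(K_H(s)\) count the extensions of a pin \(s\) in the given cover. We
induct on the construction of \(H\).

Suppose that \(H\) is an atom. Then (ii) is Theorem~\ref{thm:A}, and (iii)
is trivial. For (i), glue \(r\) copies of \(H\), with their covers, along
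\(S\). The result lies in the same class as \(H\): tree decompositions can
be joined at bags containing \(S\), and each induced cycle stays in one
copy because \(S\) is complete. Theorem~\ref{thm:A} gives
\(K_H(s)^r\le P_S(P_H/P_S)^r\). Take \(r\)-th roots and let
\(r\to\infty\).

Now let \(H=H_1\cup H_2\) with seam \(T=H_1\cap H_2\), and put
\(c=P_{H_2}/P_T\). Then \(P_H=cP_{H_1}\). By (i) for \(H_2\), each solution
on \(H_1\) has at most \(c\) extensions to \(H\). Any seam \(S\) lies in
one of the two parts, say \(H_1\), and then
\[
 K_H(s)\le cK_{H_1}(s)\le cP_{H_1}/P_S=P_H/P_S .
\]
This is (i). The first of these inequalities, for the empty seam, gives
\begin{equation}\label{eq:seam}
 D_H\ge cD_{H_1},\qquad\text{that is,}\qquad
 D_H/P_H\ge D_{H_1}/P_{H_1},
\end{equation}
and the two parts may be interchanged. The inequality in (ii) follows. If
\(D_H=0\), both parts have deficit zero, so both are flat over their active
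graphs. Every induced cycle of the active graph of \(H\) lies in one part,
so the cover is flat there too. The converse was noted in
Section~\ref{sec:prelim}.

For (iii), we may assume that \(R_H>0\) and that \(W\) is a piece of
\(H_1\). By symmetry, all reduced solutions on \(T\) have the same number
\(c'\) of reduced extensions to \(H_2\), so \(R_H=c'R_{H_1}\). Insertion
gives \(c\ge c'\). By \eqref{eq:seam} and induction,
\(D_H\ge cD_{H_1}\ge\lambda c'R_{H_1}=\lambda R_H\). The last two
assertions follow from Theorem~\ref{thm:B} and Section~\ref{sec:prelim}.
\end{proof}

\section{Questions left by the threshold method}\label{sec:questions}

Lemma~\ref{lem:expand} does not extend to three sets. Let \(M\ge3\), let
\(B_1,B_2,B_3\) be singletons, and take \(q=M-1\) and all \(k_i=1\). Then
\(n(B_1,B_2,B_3)=M-|B_1\cup B_2\cup B_3|\). Starting from three distinct
labels, identifying any two raises \(n\) by one, but identifying all three
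raises it by only two. For a nonnegative combination of products of overlap
thresholds, the last increase would be at least three. Is there a larger
family of constraints that handles treewidth three?

It is also asked in \cite{W26} whether \(D\ge2R\) holds for nonflat covers
of connected chordal bipartite graphs at positive feasible profiles. We do
not settle this. By \eqref{eq:layer}, it would suffice to bound each
difference there below by twice the number of reduced families on \(Y\)
whose intersections have sizes exactly \(k_u-1\).

\appendix
\section{Existence of a nest point}\label{app:nest}

We recall the argument by doubly lexical orderings \cite{HKS,Lubiw}.

\begin{proof}[Proof of Lemma~\ref{lem:nest}]
Number each side \(1,2,\dots\) so as to maximize
\(\sum_{uv\in E(G)}2^{u+v}\). For \(x<y\) on the same side with
\(N(x)\ne N(y)\), let \(\ell(x,y)\) be the last vertex adjacent to exactly
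one of them. It is adjacent to \(y\), since otherwise exchanging \(x\) and
\(y\) would increase the sum.

Suppose that the first vertex \(v_1\) of \(Y\) is not a nest point. It then
has neighbors \(u_1<u_2\) with some \(v_2\in N(u_1)\setminus N(u_2)\). This
is the case \(n=2\) of the following configuration. The vertices
\(u_1<\dots<u_n\) and \(v_1<\dots<v_n\) induce the path with edges
\(u_1v_1\), \(u_iv_{i+1}\), \(u_{i+1}v_i\) for \(i<n\), and
\[
 v_{i+2}=\ell(u_i,u_{i+1}),\qquad u_{i+2}=\ell(v_i,v_{i+1})
 \qquad(i\le n-2).
\]
Since \(v_n\) is adjacent to \(u_{n-1}\) but not to \(u_n\), the vertex
\(v_{n+1}=\ell(u_{n-1},u_n)\) exists and exceeds \(v_n\). It is adjacent to
\(u_n\) but not to \(u_{n-1}\). It also exceeds \(\ell(u_i,u_{i+1})\) for
all \(i\le n-2\), so it is adjacent to none of \(u_1,\dots,u_{n-1}\).
Define \(u_{n+1}\) symmetrically. An edge \(u_{n+1}v_{n+1}\) would close an
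induced cycle of length \(2n+2\ge6\). So the configuration extends from
\(n\) to \(n+1\) indefinitely, which is impossible in a finite graph.
\end{proof}

\end{document}
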